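# GEOMETRODYNAMICS FROM CLOSURE ALONE: RELATIVITY WITHOUT RELATIVITY TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

## Abstract

The 3-space approach (TSA) seeks to obtain general relativity (GR) from relational principles and the demand that the constraints close. The known uniqueness results take the Hamiltonian constraint to be quadratic in the momenta, or restrict its dependence on curvature, or prescribe the Dirac algebra. I remove these assumptions together.

The Lagrangian may be any smooth relational function of the velocity of a 3-metric and of finitely many spatial derivatives of that metric, provided that the metric momenta obey exactly one primary constraint per point. I prove that the constraints close if and only if, up to a total derivative, the Lagrangian is either free of derivatives of the metric or is the Baierlein–Sharp–Wheeler (BSW) Lagrangian of GR, with either signature and any cosmological constant.

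This solves the Lin–Mukohyama consistency condition for all time-independent theories whose lapse can be eliminated. An example shows that the hypothesis on the primary constraint cannot be dropped from the Hamiltonian form of the result.

## Overview

I reviews earlier answers to Wheeler's question and fixes notation. II states the postulates and the theorem. III shows that closure forces the bracket of two Hamiltonian constraints into Dirac's form, up to a scalar factor $\chi$. IV shows that $\chi\neq0$ gives GR and that $\chi=0$ gives strong gravity. V contains applications and the limits of the result. Two algebraic lemmas are proved in App III.A and App IV.A.

# I Introduction

*"Do spatial diffeomorphisms allow for a further local symmetry so that the symmetry algebra is different from that of general relativity or ultralocal gravity?"* Farkas and Martinec [7]

## 1 Answers to Wheeler's question so far

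Wheeler [2] asked for first principles that would explain the form of the Hamiltonian constraint of GR. Hojman, Kuchař and Teitelboim (HKT) [3] and Kuchař [4] allowed a general power series in the momenta. However, they required the constraints to obey the Dirac algebra, which amounts to presupposing spacetime.

Barbour, Foster and Ó Murchadha [5] required only that the constraints close. Anderson [1] completed their analysis for an ultralocal quadratic kinetic term and the potential $\sigma R+\Lambda$. Besides GR he found strong-gravity, Galilean and preferred-slicing branches (see also [6]). He pointed out in [1, II.2.2.5] that higher-derivative potentials had been excluded only case by case, and that HKT's induction was unavailable because it relies on the algebra.

The strongest later results that assume only closure are as follows.

- Farkas and Martinec [7] allow a general potential. Their kinetic term is quadratic and ultralocal in the metric, and there is no term linear in the momenta.
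- Gomes and Shyam [8] allow curvature and derivatives in the kinetic term, which is still quadratic.
- Arruga, Ben Achour and Noui [9] exclude deformations of GR that involve the extrinsic curvature alone.

Lin and Mukohyama [10] posed the problem with general dependence on both extrinsic and intrinsic curvature. They derived its consistency condition and found particular solutions. Evidence that such solutions are vacuum GR in disguise was given in [11]; see also [12]. I know of no general solution, and II.3 provides one under a regularity hypothesis.

I borrow from [4] the strategy of working with the Lagrangian and of treating a term linear in the velocity as a functional gradient. The passage from the Dirac algebra to hypersurface kinematics in IV.1.1 is in the spirit of [3].

## 2 Notation

Space is 3-dimensional, with metric $h_{ab}$, covariant derivative $D_a$, Einstein tensor $G^{ab}$ and scalar curvature $R=-2\,\mathrm{tr}\,G$. For symmetric tensors, $y\circ u=y^{ab}u_{ab}$ and $y(q,q)=y^{ab}q_aq_b$. I write $qq$ for $q\otimes q$, $q\odot e$ for the symmetrized product and $q\wedge e$ for the vector product.

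A *local function* is a smooth function of finitely many derivatives of the fields at a point. A *concomitant* is a local function that transforms as a tensor or tensor density under coordinate changes near the identity. Parity violation is thus allowed.

$F'[w]$ is the linearization of $F$ with respect to the metric in the direction $w$, with all other arguments fixed. Its order is the *order of $F$ in $h$*. By use of normal coordinates, a concomitant of order at most 2 contains derivatives of $h$ only through $G$, and one of order at most 1 contains none. The *symbol* of a homogeneous part of an operator is obtained by replacing $\partial_a$ with $q_a$.

I use the cross product of symmetric tensors,
$$(a\times b)^{ij}=\epsilon^{ikl}\epsilon^{jmn}a_{km}b_{ln},\qquad \langle a,b,c\rangle=(a\times b)\circ c .$$
The form $\langle\,,\,,\,\rangle$ is totally symmetric, and
$$h\times a=(\mathrm{tr}\,a)h-a,\qquad \langle a,a,a\rangle=6\,\frac{\det a}{\det h},\qquad (qq)\times(ee)=(q\wedge e)(q\wedge e).\tag{1}$$
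In three dimensions $G'[w]^{ij}=\frac12\epsilon^{ikl}\epsilon^{jmn}D_kD_mw_{ln}$, up to terms with no derivative on $w$. Hence, for symmetric $S$, $k$ and a function $f$,
$$S\circ G'[fk]=\tfrac12(S\times k)^{ab}D_aD_bf+(S\times D_bk)^{ab}D_af+(\dots)f .\tag{2}$$

# II The 3-space approach without simplicity postulates

## 1 The trial actions

I keep the two relational postulates of [1, 5].

**BM** (best matching). The action is
$$\mathsf I=\int d\lambda\int d^3x\;L(h,\partial h,\dots,\partial^rh;\,v),\qquad v=\dot h-\pounds_\xi h,\tag{3}$$
where $L$ is a scalar density concomitant and $r$ is finite but arbitrary.

**RI** (reparameterization invariance). $L$ is positively homogeneous of degree 1 in $v$.

$L$ need only be defined on a connected open set $\mathcal U$ of its arguments that is invariant under positive rescalings of $v$. This accommodates square roots.

The momentum is $p=\partial L/\partial v$, and its derivative is the Hessian $P=\partial^2L/\partial v^2$. RI gives $p\circ v=L$ and $Pv=0$. I assume that there is no further degeneracy.

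**Regularity.** $P$ has rank 5.

Thus $P$ has kernel $\mathbb Rv$ and image $W=\{y:\ y\circ v=0\}$. Locally the momenta fill a hypersurface $\mathcal H=0$ with normal $v$. This is the primary, or Hamiltonian, constraint. Variation of $\xi$ gives the momentum constraint $D_bp^{ab}=0$. The smeared constraints are
$$\mathcal H(f)=\int f\mathcal H,\qquad \mathcal M(\zeta)=\int p\circ\pounds_\zeta h=-2\int\zeta_aD_bp^{ab}.$$

## 2 The consistency condition

Brackets involving $\mathcal M$ close by covariance. For the remaining bracket, define a skew-adjoint differential operator $\Delta$ by
$$\int f\,\Delta g=\int\big(f\,L'[gv]-g\,L'[fv]\big)\tag{4}$$
for compactly supported $f$ and $g$.

On $\mathcal H=0$ one may take $v=\partial\mathcal H/\partial p$, after choosing the sign of $\mathcal H$. Varying the metric in the identity $\mathcal H(p(v))=0$ then gives $\mathcal H'=-v\circ p'=-L'$. Hence
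$$\{\mathcal H(f),\mathcal H(g)\}=-\int f\,\Delta g\qquad\text{on }\mathcal H=0 .\tag{5}$$

A *formal solution* of a constraint is a set of Taylor coefficients of the fields at a point for which the constraint and all its spatial derivatives vanish.

**Closure.** The coefficients of $\Delta$ vanish on every formal solution of $D_bp^{ab}=0$.

This holds whenever the bracket is a combination of the constraints with local structure functions, whatever their form. It says that Dirac's procedure yields neither a new constraint nor a lapse-fixing equation. It is the Lagrangian form of condition (2.28) of [10].

## 3 Uniqueness of consistent actions

**Theorem 1.** *Let $L$ obey BM, RI and Regularity. Then Closure holds if and only if, near each point of $\mathcal U$,*
$$L=L_*+E\circ v .\tag{6}$$
*Here $E^{ab}$ is a concomitant of the metric alone, with $E'$ self-adjoint and $D_bE^{ab}=0$, and $L_*$ is of one of two kinds.*

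*i) **General relativity.** For constants $c\neq0$, $\sigma=\pm1$ and $\Lambda$,*
$$L_*=c\sqrt h\,\sqrt{(\sigma R+\Lambda)\,\mathsf T(v)},\qquad \mathsf T(v)=v\circ v-(\mathrm{tr}\,v)^2 .\tag{7}$$

*ii) **Strong gravity.** $L_*$ is a concomitant of $h$ and $v$ that contains no derivative of $h$.*

*The same alternative, and in i) the same constants, hold throughout $\mathcal U$.*

Equation (7) is the BSW Lagrangian [13], which is Lorentzian for $\sigma=1$ and Euclidean for $\sigma=-1$.

The term $E\circ v$ is dynamically trivial. By the Helmholtz theorem [14, §5.4], an expression with self-adjoint linearization is locally the variational derivative of a functional $\mathcal W[h]$. Thus $\int E\circ v=d\mathcal W/d\lambda$, and the term is removed by the canonical transformation $p\to p-E$. The densitized metric, Einstein and Cotton–York tensors are examples of $E$.

The proof occupies III and IV.

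# III Deriving the form of the constraint algebra

**Proposition 1.** *Assume the four postulates. Then $P$ has order at most 2 in $h$. Moreover there is a scalar concomitant $\chi$, ultralocal and homogeneous of degree 2 in $v$, such that for all fields*
$$\int f\,\Delta g=2\int\chi\,D_bp^{ab}\,(f\partial_ag-g\partial_af).\tag{8}$$

Throughout the proof I fix an arbitrary metric. Then $L$ is a function of $(x,v)$, which I take to range over a ball times an open convex cone. Identities found for $\det v\neq0$ extend to all $v$ by continuity.

## 1 Formal solutions of the momentum constraint

The constraint has the form
$$(P\,\partial_bv)^{ab}+d^a(x,v)=0 .\tag{9}$$
Let $\det v\neq0$. Then $u\mapsto(Pu)^{a1}$ is onto $\mathbb R^3$. Otherwise some nonzero $dx^1\odot e$ would annihilate $W$ and so be a multiple of $v$, although its rank is at most 2.

So (9) can be solved for three components of $\partial_1v$. Formal solutions follow by recursion, with all remaining Taylor coefficients free. In particular, first derivatives that satisfy (9) at a point extend to a formal solution. These first derivatives form an affine space modelled on
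$$Z=\{(X_1,X_2,X_3):\ (PX_b)^{ab}=0\}.$$

## 2 The leading part of the consistency condition

Call an operator $\ell$ *admissible* if its coefficients are smooth in $(x,v)$ and homogeneous of degree 1 in $v$, and if it can replace $L'$ in (4) without changing $\Delta$. Let $\ell$ be admissible, with order at most $s$ and order-$s$ symbol $a(q;v)$. Put
$$\Psi(q;v,\tilde v)=a(q;v)\circ\tilde v-(-1)^s\,a(q;\tilde v)\circ v .\tag{10}$$

**Lemma 1.** *Suppose that, at a point $(x_0,v)$ with $\det v\neq0$,*
$$\Psi(q;v,v+u)=\Theta(q;u,\dots,u)+O(|u|^{m+1}),$$
*where $\Theta$ is symmetric and $m$-linear and $0\le m\le s$. Then*
$$\frac{\partial^m\Theta}{\partial q_{c_1}\cdots\partial q_{c_m}}(q;X_{c_1},\dots,X_{c_m})=0\qquad\text{for all }X\in Z .\tag{11}$$

**Proof.** Suppose first that $\ell$ has only terms of order $s$ and no explicit $x$-dependence. Then
$$(\Delta g)(x)=\Psi\big(\partial_y;v(x),v(y)\big)\,g(y)\big|_{y=x},$$
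where $\partial_y$ acts on everything that depends on $y$. By Leibniz's rule, the symbol at $x_0$ of the part of order $s-m$ is the left side of (11) with $X_c=\partial_cv$.

For general $\ell$, this symbol is a polynomial in the derivatives of $v$. Give $\partial^jv$ weight $j$. The expression just found is the part of weight $m$, and all other terms have lower weight.

Now put $x=x_0+ty$ in (9). This gives $(P\,\partial v/\partial y^b)^{ab}+t\,d^a=0$, which is smooth in $t$ at $t=0$. Given $X\in Z$, hold fixed the corresponding free Taylor coefficients in $y$. This produces formal solutions of (9) with $\partial_cv=t^{-1}(X_c+O(t))$ and $\partial^jv=O(t^{-j})$. Apply Closure, multiply by $t^m$ and let $t\to0$. $\Box$

For $m\ge1$, the homogeneity of $\Psi$ in $\tilde v$ makes $\Theta$ vanish when one of its arguments is $v$. Through $P$, it is therefore a form on $W$. Lemma A of App III.A then shows that (11) forces $\Theta=0$ if $m\le2$ and $s\ge3$, or if $m=3$ and $s\ge4$.

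## 3 Removing the higher derivatives

I claim that for $s\ge3$ the symbol $a$ is linear in $v$, with a matrix that is antisymmetric for odd $s$ and symmetric for even $s$.

**Odd $s\ge3$.** The case $m=0$ gives $a(v)\circ v=0$ for all $v$. Hence
$$\Psi=-\big(a(\tilde v)-a(v)\big)\circ(\tilde v-v),$$
which vanishes to second order. The case $m=2$ now shows that $\partial a/\partial v$ is antisymmetric. Then $\partial^2a/\partial v^2$ is antisymmetric in one pair of its three arguments and symmetric in another pair. It therefore vanishes.

**Even $s\ge4$.** Here $\Psi(q;v,v+u)=\Omega\circ u+O(|u|^2)$, where
$$\Omega=2\Big(a-\frac{\partial\varphi}{\partial v}\Big),\qquad \varphi=\tfrac12\,a\circ v .$$
The case $m=1$ gives $\Omega=0$, so $a=\partial\varphi/\partial v$.

Let $\varphi_j$ be the $j$th derivative of $\varphi$ in $v$. Since $\varphi$ is homogeneous of degree 2, $\varphi_{j+1}(v,\dots)=(2-j)\varphi_j(\dots)$. Taylor expansion of (10) then gives
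$$\Psi=\tfrac16\varphi_3(u,u,u)+O(|u|^4).$$
The case $m=3$ gives $\varphi_3=0$. This proves the claim.

In either case there is a self-adjoint operator $Q$ of order $s$, independent of $v$, such that $v\circ Q$ has symbol $a$. Such a term contributes nothing to (4). So $\ell-v\circ Q$ is admissible and has order at most $s-1$.

Starting from $L'$ and descending, one reaches an admissible $\ell$ of order at most 2 that differs from $L'$ by an operator linear in $v$. Differentiating twice in $v$ shows that $P'$ has order at most 2. This is the first assertion of Proposition 1.

## 4 The structure function

$\Delta$ is now skew-adjoint and of order at most 2. Hence $\Delta=2J^a\partial_a+\partial_aJ^a$, where $J^a$ is affine in $\partial v$. As in Lemma 1, the part of $2J^aq_a$ that is linear in $\partial v$ is $(\partial\Omega/\partial q_c)\circ\partial_cv$.

Lemma 1 and Lemma A b) give a scalar $\chi$ such that
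$$\Omega(q)\circ u=2\chi\,(Pu)(q,q).\tag{12}$$
So $J^a-2\chi D_bp^{ab}$ contains no derivative of $v$. It vanishes on formal solutions, and hence identically by III.1. This is (8).

Finally, $J^a$ and $P$ are concomitants and $P\neq0$. So $\chi$ is a smooth concomitant, and its degree in $v$ follows from (4). $\Box$

## App III.A: A lemma on conics

**Lemma A.** *Let $\det v\neq0$. Let $\Theta(q;y_1,\dots,y_m)$ be symmetric and multilinear on $W$, and a homogeneous polynomial of degree $s$ in $q$. Suppose that*
$$\frac{\partial^m\Theta}{\partial q_{c_1}\cdots\partial q_{c_m}}(q;Y_{c_1},\dots,Y_{c_m})=0\quad\text{whenever }Y_c\in W\text{ and }Y_b^{ab}=0 .$$

*a) If $m\in\{1,2\}$ and $s\ge3$, or if $m=3$ and $s\ge4$, then $\Theta=0$.*

*b) If $m=1$ and $s=2$, then $\Theta(q;y)$ is a constant multiple of $y(q,q)$.*

**Proof.** Complexify, and consider the nondegenerate projective conic $v(n,n)=0$. A form of degree $s$ that vanishes at infinitely many of its points is divisible by $v(n,n)$. So, for any infinite set of its points, the powers $(n\cdot q)^s$ span a space of dimension
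$$\binom{s+2}{2}-\binom s2=2s+1 .$$
In particular the corresponding tensors $nn$ span $W$.

Take distinct points $n_1,\dots,n_m$ of the conic. They are linearly independent. Complete them to a basis and use the coordinates $z_i=n_i\cdot q$.

Polarize the hypothesis, and in the $i$th slot put $Y_c=\kappa_c\,n_in_i$ with $\kappa\cdot n_i=0$. This shows that $\Theta(q;n_1n_1,\dots,n_mn_m)$ is annihilated by $\partial_{z_{j_1}}\cdots\partial_{z_{j_m}}$ whenever $j_i\neq i$ for every $i$. For $m\le3$, these operators include every monomial of order $m$ except $\partial_{z_1}^m,\dots,\partial_{z_m}^m$. Hence
$$\Theta(q;n_1n_1,\dots,n_mn_m)=\sum_{i=1}^m\alpha_i\,(n_i\cdot q)^s ,$$
with coefficients $\alpha_i$ continuous in the distinct points $n_i$.

a) Fix $n_2,\dots,n_m$. As $n_1$ varies, the left side stays in a space of dimension at most 5. If $\alpha_1\neq0$ for infinitely many $n_1$, then $2s+1\le5+(m-1)$, which is false in the stated cases. By continuity $\alpha_1=0$ always, and likewise for every $\alpha_i$. So $\Theta$ vanishes on a spanning set.

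b) Write $\Theta(q;y)=(By)(q,q)$. Every $nn$ is an eigenvector of $B$. Infinitely many of them share an eigenvalue, and these span $W$. $\Box$

# IV Interpretation of the structure function

## 1 Nonzero $\chi$: general relativity

Work near a point where $\chi\neq0$, and define
$$\sigma=\operatorname{sgn}\chi,\qquad N=|\chi|^{1/2},\qquad k=v/N .$$
$N$ is the emergent lapse. For each metric, $k$ lies on the hypersurface $\mathcal K=\{N=1\}$ in velocity space. Its normal $N_v=\partial N/\partial v$ obeys $N_v\circ k=1$. So $P$ maps the tangent space $T\mathcal K$ isomorphically onto $W$.

### 1.1 Emergence of the Dirac algebra

Every nearby momentum can be written uniquely as $p(k)+\mathcal H\,N_v(k)$ with $k\in\mathcal K$. This defines a scalar density $\mathcal H$ such that $\partial\mathcal H/\partial p=k$ on $\mathcal H=0$. By (5) and (8),
$$\{\mathcal H(f),\mathcal H(g)\}=\mathcal M\big(\zeta(f,g)\big)+\mathcal H\big(C(f,g)\big),\qquad \zeta^a(f,g)=\sigma h^{ab}(f\partial_bg-g\partial_bf).\tag{13}$$
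Here $C$ is some bidifferential operator with local coefficients. It exists because $\mathcal H$ and its derivatives can be used as coordinates, so that whatever vanishes with them is a combination of them.

Let $\mathcal C$ be the set of formal solutions of both constraints with $\det k\neq0$. By III.1, the momentum constraint and its derivatives can be used as further coordinates. So if a local function vanishes on $\mathcal C$, its spatial derivatives do too. Write $\delta_f=\{\,\cdot\,,\mathcal H(f)\}$.

**Lemma 2.** *$C$ vanishes on $\mathcal C$.*

**Proof.** The Jacobi identity for three smearing functions $f,g,l$ reads $\mathcal M(\eta)+\mathcal H(\gamma)=0$. Here $\gamma$ is some local expression, and
$$\eta=\sum_{\rm cyclic}\big[\delta_l\,\zeta(f,g)+\zeta(C(f,g),l)\big].$$
The first term sums to zero, because $\delta_lh$ is proportional to $l$ and $\sum_{\rm cyclic}l(f\partial g-g\partial f)=0$. Varying the identity with respect to $p$ gives
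$$\pounds_\eta h+\gamma k=0\quad\text{on }\mathcal C .$$

Suppose that $C\neq0$ on $\mathcal C$. Let $C_{ij}=C(q_i,q_j)$ be the symbol of its part of highest total order there. The corresponding symbol of $\sigma\eta$ is
$$\hat\eta=C_{12}(q_3-q_1-q_2)+C_{23}(q_1-q_2-q_3)+C_{31}(q_2-q_3-q_1).$$
The tensor $(q_1+q_2+q_3)\odot\hat\eta$ must be a multiple of $k$. Since $k$ has rank 3, $\hat\eta=0$. For independent $q_i$ this gives $C_{12}=C_{23}+C_{31}$ and its cyclic images. So all three vanish, a contradiction. $\Box$

It follows that $[\delta_f,\delta_g]h=-\pounds_{\zeta(f,g)}h$ on $\mathcal C$. Explicitly,
$$g\,\delta_fk-f\,\delta_gk=-2\sigma\,(f\,DDg-g\,DDf).$$
This identity is local in $f$ and $g$, so one may put $g=1$:
$$\delta_fk=2\sigma\,DDf+f\,\delta_1k\quad\text{on }\mathcal C .\tag{14}$$

### 1.2 Emergence of the Gauss equation

The identity $N(k)=1$ holds on $\mathcal H=0$, and $\delta_f\mathcal H=0$ on $\mathcal C$. Applying $\delta_f$ to it and using (14) gives
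$$N'[fk]+2\sigma\,N_v\circ DDf+f\,N_v\circ\delta_1k=0\quad\text{on }\mathcal C .\tag{15}$$
On $\mathcal C$ the metric is arbitrary. By III.1, $\partial k$ ranges over an affine space modelled on the set of $X\in Z$ with all $X_c\in T\mathcal K$.

Suppose that $N$ has order $s\ge3$ in $h$, and let $\tau(q)$ be the symbol of $N'$. The terms of (15) of order $s$ in $f$ give $\tau\circ k=0$. The terms of order $s-1$ are affine in $\partial k$, with linear part $(\partial\tau/\partial q_c)\circ\partial_ck$. By Lemma A a), $\tau$ also annihilates $T\mathcal K$. So $\tau=0$, a contradiction.

Thus $N=N(h,G;v)$. Put $S=\partial N/\partial G$, evaluated at $k$. By (2), the terms of (15) of orders 2 and 1 in $f$ give
$$N_v=-\frac\sigma4\,S\times k,\qquad\qquad (S\times D_bk)^{ab}=0\ \text{ on }\mathcal C .\tag{16}$$
Apply Lemma A b) to the part of the second equation that is linear in $\partial k$. This gives a scalar $\mu$ with
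$$S\times u=\mu\,Pu\qquad\text{for }u\in T\mathcal K .$$
This relation and the first of (16) extend by continuity to $\det k=0$.

Now $S\neq0$, because $N_v\neq0$. By Lemma B a) of App IV.A, $S\times{}$ cannot vanish on the 5-dimensional space $T\mathcal K$. So $\mu\neq0$. Then $S\times{}$ has rank at least 5, so $S$ is nondegenerate. With $b=S/(\mu\sqrt h)$, which depends only on $(h,G,k)$,
$$dp=\sqrt h\;b\times dk\quad\text{along }\mathcal K .\tag{17}$$

Next fix $h$ and use the variables $(\mathcal R,k)$ in place of $(G,k)$, where
$$\mathcal R=G-\frac\sigma8\,k\times k .$$
The first of (16) says that the directions $\partial/\partial k$ at fixed $\mathcal R$ are tangent to the hypersurface $N=1$. So this hypersurface is locally of the form $\phi(\mathcal R)=0$. Note that $\mathcal R$ is the combination in the Gauss equation for extrinsic curvature $\pm k/2$, although no embedding has been assumed.

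The direction of $S$ is therefore a function of $\mathcal R$ alone. For fixed nondegenerate $S$, the polynomial $\det(S\times k)$ is not identically zero, as $k=S$ shows. Hence $N_v$ is nondegenerate on a dense subset of the hypersurface.

### 1.3 Emergence of the DeWitt supermetric

The exterior derivative of (17) gives $db(u)\times w=db(w)\times u$ for $u,w\in T\mathcal K$. By Lemma B b), $db=\nu\,dk$ where $N_v$ is nondegenerate, and so everywhere by continuity. Then $d\nu\wedge dk=0$, so $\nu$ is constant along $\mathcal K$. Therefore
$$b=\nu k+b_0,$$
where $\nu$ and $b_0$ depend only on $(h,G)$.

RI gives $k\circ dp=0$. With (17), this integrates to
$$\Phi\equiv\tfrac13\nu\langle k,k,k\rangle+\tfrac12\langle b_0,k,k\rangle-U(h,G)=0\quad\text{on }\mathcal K .\tag{18}$$

The functions $\Phi$ and $N-1$ vanish on the same hypersurface in $(G,k)$, so their gradients there are proportional. Since $\partial\Phi/\partial k=b\times k$, the first of (16) gives $\partial\Phi/\partial G=-4\sigma b$. Thus, for every direction $Y$ in $G$, the polynomial in $k$
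$$\partial_Y\Phi+4\sigma\,Y\circ(\nu k+b_0)\tag{19}$$
vanishes on $\mathcal K$, which is an open smooth piece of $\{\Phi=0\}$. If $\Phi$ is irreducible, it must divide (19).

Suppose that $\nu\neq0$ at some $(h,G)$. Then $\Phi$ is an irreducible cubic, because its leading term is a multiple of $\det k$. So (19) is a constant multiple of $\Phi$. But $\Phi$ has no term linear in $k$, whereas (19) has the linear term $4\sigma\nu\,Y\circ k$. This is a contradiction, so $\nu\equiv0$.

Hence $b=b_0$ is nondegenerate and $\Phi$ is an irreducible quadric. So (19) equals $\kappa_Y\Phi$ for some $\kappa_Y(h,G)$. Comparing coefficients,
$$\partial_Yb=\kappa_Y\,b,\qquad \partial_YU-\kappa_YU=4\sigma\,Y\circ b .$$

By the first equation, the direction of $b$ does not depend on $G$. By covariance it is then rotation invariant, so $b=\beta(h,G)\,h$ with $\beta\neq0$.

The second equation becomes $\partial_Y(U/\beta)=4\sigma\,\mathrm{tr}\,Y$. So $U/\beta=-2(\sigma R+\Lambda)$, where $\Lambda$ is a scalar concomitant of the undifferentiated metric and hence a constant. Since $\langle h,k,k\rangle=-\mathsf T(k)$, equation (18) reads $\mathsf T(k)=4(\sigma R+\Lambda)$. Neither side vanishes, because $N_v\circ k=1$. Thus
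$$N^2=\frac{\mathsf T(v)}{4(\sigma R+\Lambda)} .\tag{20}$$
Integration of (17) gives
$$p=\beta\sqrt h\;h\times k+E,\tag{21}$$
where $E$ is a concomitant of the metric alone.

Since $S\propto h$, the second of (16) says that $D_b(h\times k)^{ab}=0$ on $\mathcal C$. The momentum constraint therefore reduces there to
$$\sqrt h\,(h\times k)^{ab}\,\partial_b\beta+D_bE^{ab}=0 .$$
This contains no derivative of $k$, so it holds for every metric and every $k\in\mathcal K$. Now $\mathcal K$ lies in no affine hyperplane, and $h\times{}$ is invertible. So $\partial_b\beta=0$ and $D_bE^{ab}=0$ for every metric, and $\beta$ is a constant.

Equations (20), (21) and $L=p\circ v$ now give (6) and (7), with $c=-2\beta\operatorname{sgn}(\sigma R+\Lambda)$.

For (7) itself, $\partial L_*/\partial G=4\sigma\beta\sqrt h\,Nh$. Insert this in (4), use (2) with $Nf$ and $Ng$ as the functions, and integrate by parts once. The result is (8) with $\chi=\sigma N^2$. Thus $L_*$ obeys Closure. Since $D_bE^{ab}=0$, it has the same operator $\Delta$ as $L$.

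## 2 There is no passage between the branches

The domain of $\chi$ is $\mathcal U$ times a vector space of higher derivatives of $h$, so it is connected. On a component of $\{\chi\neq0\}$, the quantities $\sigma$, $\beta$, $\Lambda$ and $c$ are locally constant and hence constant. By (17) and homogeneity,
$$Pu=\frac{\beta\sqrt h}{N}\;h\times u\qquad\text{whenever }\langle h,v,u\rangle=0 .$$
On approaching a boundary point of the component, $N\to0$, and $P$ would be unbounded. This contradicts the smoothness of $L$. So $\chi$ vanishes either nowhere or everywhere.

## 3 Zero $\chi$: strong gravity

Let $\chi\equiv0$. Then $\Delta=0$ for all fields, and (12) gives $\Omega=0$. So the symbol of the second-order operator $\ell$ of III.3 is $a=\partial\varphi/\partial v$. Its second derivative in $v$ is the symbol of $P'$. Therefore
$$\varphi_3(q;u_1,u_2,u_3)=\tfrac12\Big\langle qq,\;u_1,\;\frac{\partial}{\partial G}(u_2\circ Pu_3)\Big\rangle ,$$
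and the left side is totally symmetric in the $u_i$.

Put $u_i=e_ie_i$, with the $e_i$ linearly independent. By (1), the resulting quadratic form in $q$ has $e_1$ in its kernel. By symmetry, $e_2$ and $e_3$ are in its kernel too, so the form vanishes. Hence $\varphi_3=0$ and $\partial P/\partial G=0$, that is, $P=P(h,v)$.

It remains to split $L$ covariantly. Let $L_0(v)$ be $L$ with the metric and its derivatives frozen at a base point. The Hessian of $L_0$ is rotation invariant. So each infinitesimal rotation $\rho$ of $v$ changes $L_0$ by a linear function $E_\rho\circ v$, and $\rho\mapsto E_\rho$ is a 1-cocycle of $so(3)$.

By Whitehead's lemma, a 1-cocycle of a semisimple Lie algebra with values in a finite-dimensional module is a coboundary. So $L_0-E_0\circ v$ is rotation invariant for some $E_0$. It therefore extends by linear changes of frame to a concomitant $L_*(h,v)$ with Hessian $P$. Then $L-L_*$ is linear in $v$, which gives (6) and ii). Again $L$ and $L_*$ have the same $\Delta$, namely zero.

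## 4 The term linear in the velocity

In both branches $E\circ v$ contributes nothing to (4). With $\omega=E'-E'^\dagger$, this says that $v\circ\omega[gv]=0$ for all $v$ and $g$. Suppose that $\omega$ has order $s\ge1$ and symbol $\omega(q)$.

- If $s$ is odd, $\omega(q)$ is symmetric. The terms of order $s$ in $g$ give $v\circ\omega(q)v=0$.
- If $s$ is even, the terms of order $s-1$ in $g$ that contain $\partial v$ give $v\circ(\partial\omega/\partial q_c)\,\partial_cv=0$, with $\partial v$ arbitrary.

In either case $\omega(q)=0$. So $\omega$ has order 0.

Now linearize the identity $\int E\circ\pounds_\zeta h=-2\int\zeta^aD_bE_a{}^b$. Covariance gives $E'[\pounds_\zeta h]=\pounds_\zeta E$, so the result is
$$\int\pounds_\zeta h\circ\omega[w]=-2\int\zeta^a\,(D_bE_a{}^b)'[w] .\tag{22}$$
It follows that $D_bE_a{}^b$ has order at most 1 in $h$. It is then a covector density built from the undifferentiated metric, so it vanishes. Since $\pounds_\zeta h$ takes arbitrary values at a point, (22) gives $\omega=0$. This proves that Closure implies the stated form.

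Conversely, both kinds of $L_*$ obey Closure, by IV.1.3 and IV.3. A term $E\circ v$ with $\omega=0$ and $D_bE^{ab}=0$ changes neither $\Delta$ nor the momentum constraint. This completes the proof of Theorem 1. $\Box$

# V Examples and discussion

## 1 BSW-type actions to all orders

**Corollary 1.** *Let $L=\sqrt h\sqrt{\mathsf Q(v)}$, where $\mathsf Q$ is a nondegenerate quadratic form whose coefficients are concomitants of the metric of any finite order. Then Closure holds if and only if*
$$\mathsf Q=c^2(\sigma R+\Lambda)\,\mathsf T\qquad\text{or}\qquad \mathsf Q=A\,v\circ v+B\,(\mathrm{tr}\,v)^2,$$
*with constant coefficients.*

**Proof.** Suppose that $\sqrt{\mathsf Q_1}-\sqrt{\mathsf Q_2}$ is a linear form $e$, with $\mathsf Q_2$ nondegenerate. Then $e\sqrt{\mathsf Q_2}$ is a polynomial, so $e=0$. In case i) this gives $E=0$. In case ii), apply it to two sets of derivatives with the same $h$. It shows that $\mathsf Q$ is ultralocal, and covariance then fixes its form. $\Box$

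Thus the GR and strong-gravity branches of [1] are the only ones that close, even when both the potential and the supermetric contain arbitrarily many derivatives.

## 2 General Hamiltonian constraints

**Corollary 2.** *Let $\mathcal H$ be a scalar density concomitant that is ultralocal in $p$ and of any finite order in $h$. Suppose that, on $\mathcal H=0$, $\partial\mathcal H/\partial p\neq0$ and $\partial^2\mathcal H/\partial p^2$ is nondegenerate on the tangent space. If $\mathcal H$ and $\mathcal M$ close, then locally, after a canonical shift $p\to p-E$, the constraint is equivalent either to one with no derivatives of $h$, or to*
$$p\circ p-\tfrac12(\mathrm{tr}\,p)^2=c^2\det h\,(\sigma R+\Lambda).$$

**Proof.** By nondegeneracy, the normals $v=t\,\partial\mathcal H/\partial p$, $t>0$, locally determine $p$ and fill an open cone. Then $L=p\circ v$ obeys the postulates. Use Theorem 1, (20) and (21). $\Box$

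So for such constraints HKT's representation postulate can be replaced by closure, at the sole cost of admitting strong gravity.

## 3 Minimally modified gravity

Lin and Mukohyama [10] consider Lagrangians $\alpha\sqrt h\,F$, where $\alpha$ is the lapse. The function $F$ depends on $K=v/2\alpha$, and on the curvature and its derivatives, and its Hessian $F_{KK}$ is invertible.

**Corollary 3.** *Let $F$ have no explicit time dependence, and let $K\circ F_{KK}K\neq0$ on the lapse constraint. If the constraints close, then eliminating $\alpha$ gives, locally and up to a total derivative, either the BSW action of GR or a strong-gravity action.*

**Proof.** The inequality allows the lapse equation $F-K\circ F_K=0$ to be solved for $\alpha$. The resulting $L$ obeys BM and RI and has the same constraints. Its Hessian is proportional to
$$F_{KK}-\frac{(F_{KK}K)\otimes(F_{KK}K)}{K\circ F_{KK}K},$$
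which has rank 5. So Theorem 1 applies. $\Box$

For this class, outside the strong-gravity branch, the equivalence with vacuum GR suggested in [11] thus holds at the full nonlinear level. The Einstein spacetime is built with the lapse (20), which need not equal $\alpha$.

## 4 Nondegeneracy is needed

Let $\mathcal H$ be the value of
$$p(e,e)+\sqrt h\,G(e,e)^2$$
at a nondegenerate stationary point $e$ on the sphere of unit covectors. By stationarity, $\partial\mathcal H/\partial p=ee$ and $\partial\mathcal H/\partial G\propto ee$.

Now $(ee)\times(ee)=0$, and differentiation gives $(ee)\times D_b(ee)=0$. By (2), $\mathcal H'[g\,ee]$ therefore contains no derivative of $g$. So $\{\mathcal H(f),\mathcal H(g)\}=0$ identically.

This constraint is not a shift of that of GR, because its normal always has rank 1. Nor is it a shift of an ultralocal constraint. If it were, rotation invariance would make $e$ an eigenvector of $p-E$, and $(p-E)(e,e)$ would be constant along $\mathcal H=0$. Then $G(e,e)^2$ would be quadratic in $e$ on an open part of the sphere, which is false unless $G\propto h$.

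Corollary 2 thus fails without its nondegeneracy hypothesis, even for constraints that are nonlinear in $p$.

## 5 Discussion

Within the class (3), no simplicity postulate is needed for pure gravity. The structure function, the lapse, the Gauss equation, the quadratic kinetic term, the DeWitt supermetric and the second-order potential all follow from Regularity, Closure and $\chi\neq0$.

The result has the following limits.

- It does not classify theories that become consistent through further constraints, such as the conformal theories of [1]. The Galilean branch of [1] violates Regularity.
- It assumes a local Lagrangian in three dimensions, whereas [7] allows nonlocal potentials in any dimension, for a quadratic kinetic term. In higher dimensions Lovelock gravity gives further solutions [1].
- It excludes spatial derivatives of the velocity. Derivatives of the momenta are treated in [8] in the quadratic case. Krasnov's first-class deformations of Ashtekar's constraints [15] suggest that the general problem of that kind has more solutions.
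- It does not include matter.
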